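# A short proof of the infinite-dimensional central limit theorem for the giant component

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Sun proved Gaussian limits for the type measure of the giant component of an inhomogeneous random graph. The limits hold in a weighted $\ell^2$ space for countably many types, and in a negative Sobolev space for types on a closed manifold. We give one short proof of both theorems, under weaker hypotheses. A vertex-deletion identity attaches to the component of a vertex bounded random variables whose mixed moments vanish. The central limit theorem for their sum follows by expanding a product, and an exact linear equation transfers it to the giant. The proof uses no exploration process, martingale or Fréchet derivative.

## 1. Introduction

### The model

Let $\mathcal S$ be a separable metric space. Give the vertices of $[n]=\{1,\dots,n\}$ deterministic types $x_1,\dots,x_n\in\mathcal S$, which may depend on $n$. In the graph $G_n$, distinct vertices $v,v'$ are joined independently with probability
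$$1-\exp\{-\kappa_n(x_v,x_{v'})/n\},$$
where $\kappa_n$ is symmetric and measurable. Let $C_1$ and $C_2$ be the largest and second largest components, with ties broken by a fixed rule. Put
$$\mu_n=\frac1n\sum_{v}\delta_{x_v},\qquad \lambda_n=\frac1n\sum_{v\in C_1}\delta_{x_v},\qquad \nu_n=\mu_n-\lambda_n .$$
We write $\eta(F)=\int F\,d\eta$, a Bochner integral if $F$ is vector valued. For a kernel $\Gamma$ we put $(\mathsf K_\Gamma\eta)(x)=\eta(\Gamma(x,\cdot))$. In a Hilbert space, $(a\otimes b)h=\langle b,h\rangle a$.

The limiting data are a Borel probability measure $\mu$ and a continuous symmetric kernel $\kappa$. Throughout we assume the following.

- The kernels $\kappa$ and $\kappa_n$ take values in a fixed interval $[0,\kappa_*]$.
- *Irreducibility:* if $\kappa=0$ almost everywhere on $E\times E^c$, then $\mu(E)\in\{0,1\}$.
- *Supercriticality:* the operator $Tf=\mathsf K_\kappa(f\mu)$ has norm greater than $1$ on $L^2(\mu)$.

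Let $\rho:\mathcal S\to[0,1]$ be the maximal solution of $\rho=1-e^{-T\rho}$, and set
$$u=T\rho,\qquad q=1-\rho=e^{-u},\qquad \Lambda_n=\sqrt n\,(\kappa_n-\kappa).$$
The functions $u,\rho,q$ are continuous by dominated convergence.

### The theorem

**Theorem 1** (Ma and Sun [8, Theorems 2.1 and 2.5]). *Consider either of the following settings.*

**(a)** *$\mathcal S$ is $\mathbb N$ or $\{1,\dots,N\}$, and every $\mu_i=\mu(\{i\})$ is positive. The weights $w_i\ge1$ satisfy*
$$\sum_i w_i\mu_i<\infty,\qquad \sum_i w_i^{-1}<\infty,\qquad \lim_{r\to\infty}\sup_n\sum_{i>r}w_i\,\mu_n(\{i\})=0 .$$
*$\mathcal H$ is the sequence space with norm $\|\eta\|^2=\sum_iw_i\eta_i^2$. With $\|\Gamma\|_{w,\infty}^2=\sup_i\sum_j\Gamma_{ij}^2/w_j$, we have $\|\Lambda\|_{w,\infty}<\infty$ and $\|\Lambda_n-\Lambda\|_{w,\infty}\to0$.*

**(b)** *$\mathcal S=M$ is a closed smooth Riemannian manifold of dimension $d\ge0$, and $s>d/2$ is an integer. $\mathcal H=H^{-s}(M)$ is the dual of the Sobolev space $H^s(M)$. The kernels $\kappa_n,\kappa,\Lambda$ lie in $C^{2s}(M\times M)$, and $\Lambda_n\to\Lambda$ in that space.*

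*Suppose that $\sqrt n(\mu_n-\mu)\to\beta$ in $\mathcal H$. Then $J\eta=\eta-q\,(\mathsf K_\kappa\eta)\,\mu$ defines a boundedly invertible operator on $\mathcal H$, and in $\mathcal H$*
$$\sqrt n\,(\lambda_n-\rho\mu)\ \Rightarrow\ \mathcal N\Big(J^{-1}\big\{\rho\beta+q\,(\mathsf K_\Lambda(\rho\mu))\,\mu\big\},\ J^{-1}\Sigma\,(J^{-1})^*\Big),$$
*where $\Sigma=\int\rho(x)q(x)\,\delta_x\otimes\delta_x\,\mu(dx)$. In setting (a), $\Sigma=\operatorname{diag}(w_i\mu_i\rho_iq_i)$.*

### Previous proofs

For one type, the central limit theorem goes back to Stepanov [14]. Short proofs were given by Bollobás and Riordan [6], by Ráth [12], and by Anastos, Erde, Kang and Pfenninger [1]. Finitely many types were treated by Neal [10], by Clancy [7], and by Bhamidi, Budhiraja and Sakanaveeti [3].

To our knowledge, the only proof of Theorem 1 is the one in [8]. It explores the graph from $\lfloor\log n\rfloor$ random seeds and bounds the surplus of explored vertices in $\mathcal H$. It then applies the martingale central limit theorem, after bracket, maximal, Lindeberg and tail estimates. Finally it linearizes a nonlinear equation in $\mathcal H$, which requires locally uniform convergence of Fréchet derivatives. Most of these estimates are made separately for (a) and (b).

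### What is new

We prove a single statement, Theorem 2, that contains both settings. There are three simplifications.

1. A vertex-deletion identity (Lemma 4) replaces the exploration and all martingale theory. It gives both the characteristic function of the noise and the control needed in infinite dimensions.
2. One uniform root replaces the seeds. Its component is either exactly $C_1$ or contributes trivially, so there is no surplus to estimate.
3. An exact linear equation, (10), replaces the nonlinear analysis in $\mathcal H$.

Apart from textbook facts, the only input is the first-order theory of Bollobás, Janson and Riordan [5]. We use the same theorems from [5] as Ma and Sun do, and no result from [8].

Theorem 2 is also more general. It applies on separable metric type spaces. In (a), it allows $\sum_i w_i^{-1}<\infty$ to be weakened to $\|\kappa\|_{w,\infty}<\infty$. In (b), it allows $C^{2s}$ to be weakened to $C^s$.

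### Sources of the ideas

Identity (5) is a form of the Wald-type identities of epidemic theory, due to Ball [2] and to Picard and Lefèvre [11]. Ráth [12] used an exchangeable version, for the component of a fixed vertex, to prove the one-type theorem. He also recorded a version for finitely many types. Clancy [7] remarks that deriving the finite-type theorem from it seems difficult. We keep the identity at the level of individual vertices and read it as the vanishing of mixed moments.

The product $\prod(1+\mathrm i X_v)$ is the device of Salem and Zygmund [13] and McLeish [9]. Our noise term is the counterpart of the terminal value of the martingale in [8]. The inequality $qu<\rho$ is also the source of invertibility there.

## 2. One theorem for both settings

Let $\mathcal H$ be a separable real Hilbert space and let $\phi:\mathcal S\to\mathcal H$ be continuous. We make two assumptions.

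**(H1)** $\mu_n\to\mu$ weakly, and $\mu_n(\|\phi\|^2)\to\mu(\|\phi\|^2)<\infty$.

**(H2)** There are maps $k,\ell,\ell_n:\mathcal S\to\mathcal H$, with $k$ and $\ell$ bounded and continuous and $\ell_n\to\ell$ uniformly, such that
$$\kappa(x,y)=\langle k(x),\phi(y)\rangle,\qquad \Lambda_n(x,y)=\langle \ell_n(x),\phi(y)\rangle .$$

Define
$$m=\mu(\rho\phi),\qquad m_n=\lambda_n(\phi),\qquad Y_n=\sqrt n\,(m_n-m),\qquad \gamma_n=\sqrt n\,\big(\mu_n(\rho\phi)-m\big),$$
$$J=I-\mu(q\,\phi\otimes k),\qquad b=\mu(q\,\phi\otimes \ell)\,m .$$
Let $Z$ be a centered Gaussian vector in $\mathcal H$ with covariance $\mu(\rho q\,\phi\otimes\phi)$. This operator has finite trace by (H1).

**Theorem 2.** *Under (H1) and (H2), $J$ is boundedly invertible. If also $\gamma_n\to\gamma$ in $\mathcal H$, then*
$$Y_n\Rightarrow J^{-1}(\gamma+b+Z)\quad\text{in }\mathcal H .$$

**Deduction of Theorem 1.** Take $\phi(x)=\delta_x$, so that $\eta(\phi)=\eta$ for the measures involved. In each setting we represent a kernel $\Gamma$ by a map $k_\Gamma$ with $\langle k_\Gamma(x),\eta\rangle=(\mathsf K_\Gamma\eta)(x)$. We take $k=k_\kappa$, $\ell_n=k_{\Lambda_n}$ and $\ell=k_\Lambda$. Then $J$ is the operator of Theorem 1, $Z$ has covariance $\Sigma$, and
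$$Y_n=\sqrt n(\lambda_n-\rho\mu),\qquad b=q\,(\mathsf K_\Lambda(\rho\mu))\,\mu,\qquad \gamma_n=\rho\,\sqrt n(\mu_n-\mu).$$
It remains to check (H1), (H2), and that multiplication by $\rho$ is bounded on $\mathcal H$. The last property gives $\gamma=\rho\beta$.

*(a)* Here $\|\phi(i)\|^2=w_i$. Coordinatewise convergence of $\mu_n$ and the tail condition give (H1). Put $k_\Gamma(i)=(\Gamma_{ij}/w_j)_j$, so that $\sup_i\|k_\Gamma(i)\|=\|\Gamma\|_{w,\infty}$. Since $\|\kappa\|_{w,\infty}^2\le\kappa_*^2\sum_jw_j^{-1}<\infty$, (H2) holds. Multiplication by $\rho$ is a contraction.

*(b)* Since $s>d/2$, the space $H^s$ embeds in a Hölder space. Hence $\phi$ is continuous, and bounded by compactness. We have $\mu_n(f)\to\mu(f)$ for smooth $f$, and so for all continuous $f$. This gives (H1).

If $\Gamma\in C^s(M\times M)$, then $x\mapsto\Gamma(x,\cdot)$ is continuous into $C^s(M)\subset H^s$, with norm at most a constant times $\|\Gamma\|_{C^s}$. Let $k_\Gamma(x)$ be the image of $\Gamma(x,\cdot)$ under the Riesz isometry $H^s\to H^{-s}$. This gives (H2).

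Finally, $\rho=1-e^{-T\rho}$ lies in $C^s(M)$, by differentiation under the integral. By Leibniz's rule, multiplication by $\rho$ is bounded on $H^s$, and hence on its dual. ∎

## 3. Proof of Theorem 2

The letter $c$ denotes constants independent of $n$. Convergence of random quantities is in probability, unless it is written $\Rightarrow$.

### 3.1. The law of large numbers

We use the following known result [5, Theorems 3.1, 9.10 and 3.12(ii)].

> Let $\mu_n\to\mu$ weakly, and let $\kappa$ be bounded, continuous, irreducible and supercritical. Let the edges be independent with probabilities $\tilde\kappa_n(x_v,x_{v'})/n$, for uniformly bounded kernels $\tilde\kappa_n$. Suppose that $\tilde\kappa_n(y_n,z_n)\to\kappa(y,z)$ whenever $(y_n,z_n)\to(y,z)$, and that the expected number of edges is $\frac n2\iint\kappa\,d\mu\,d\mu+o(n)$. Then $\mu(\rho)>0$, and for every bounded continuous real $f$,
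> $$\lambda_n(f)\to\mu(\rho f),\qquad |C_2|=O_{\mathrm p}(\log n).\tag{1}$$

In our model $\tilde\kappa_n=n(1-e^{-\kappa_n/n})$. For large $n$, (H2) gives
$$|\tilde\kappa_n(x,y)-\kappa(x,y)|\le c\,(1+\|\phi(y)\|)/\sqrt n .$$
Both conditions follow, because $\phi$ is continuous, $\mu_n(\|\phi\|)$ is bounded, and $\mu_n\times\mu_n\to\mu\times\mu$ weakly. Thus (1) holds, and in particular $|C_1|/n\to\mu(\rho)>0$.

A routine truncation extends (1) to vector-valued functions.

**Lemma 3.** *Let $F$ be a continuous map from $\mathcal S$ to a separable Hilbert space, with $\|F\|\le c\|\phi\|$. There are bounded continuous maps $F_r$, each with values in a finite-dimensional subspace, such that*
$$\lim_{n\to\infty}\mu_n(\|F-F_r\|^2)=\mu(\|F-F_r\|^2)\xrightarrow[r\to\infty]{}0 .\tag{2}$$
*Moreover, $\lambda_n(F)\to\mu(\rho F)$ and $\nu_n(F)\to\mu(qF)$.*

*Proof.* Let $P_r$ be finite-rank orthogonal projections increasing to the identity, and put $F_r=P_rF/\max(1,\|F\|/r)$. The continuous functions $g_r=\|F-F_r\|^2$ tend to $0$ pointwise and are at most $g=4c^2\|\phi\|^2$. Hence $\mu(g_r)\to0$.

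Weak convergence gives $\liminf_n\mu_n(h)\ge\mu(h)$ for every continuous $h\ge0$. Take $h=g_r$ and $h=g-g_r$. Since $\mu_n(g)\to\mu(g)$, we get $\mu_n(g_r)\to\mu(g_r)$, which proves (2).

The last assertion holds for each $F_r$ by (1) and (H1). It passes to $F$ by (2) and the Cauchy–Schwarz inequality, because $0\le\lambda_n,\nu_n\le\mu_n$. ∎

For $B\subset[n]$ define
$$u_B(x)=\frac1n\sum_{v\in B}\kappa_n(x,x_v).$$
For fixed $B$, a vertex $v\notin B$ has no neighbour in $B$ with probability $e^{-u_B(x_v)}$. By (H2),
$$\varepsilon_n:=u_{C_1}-u=\langle k,m_n-m\rangle+n^{-1/2}\langle\ell_n,m_n\rangle .\tag{3}$$
Lemma 3 gives $m_n\to m$, and therefore $\|\varepsilon_n\|_\infty\to0$.

### 3.2. The identity

For $B\subset[n]$ and $v\in[n]$, put
$$\xi_v(B)=1-\mathbf 1_{\{v\notin B\}}\,e^{u_B(x_v)} .$$
Since $0\le u_B\le\kappa_*|B|/n$ and the exponential is convex,
$$|\xi_v(B)|\le e^{\kappa_*},\qquad \sum_v|\xi_v(B)|\le|B|+n\big(e^{\kappa_*|B|/n}-1\big)\le e^{\kappa_*}|B| .\tag{4}$$

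**Lemma 4.** *Let $R$ be the component of a fixed vertex $o$. For every $A\subset[n]$ other than $\varnothing$ and $\{o\}$,*
$$\mathbb E\prod_{v\in A}\xi_v(R)=0 .$$

*Proof.* Since $\xi_o(R)=1$, we may assume $o\notin A$. For $D\subset A$, let $R_D$ be the component of $o$ in the graph $G_n-D$ obtained by deleting $D$. The component $R$ avoids $D$ exactly when no edge joins $D$ to $R_D$, and in that case $R=R_D$. Given $G_n-D$, this event has probability $\prod_{v\in D}e^{-u_{R_D}(x_v)}$. Therefore
$$\mathbb E\prod_{v\in D}\big(1-\xi_v(R)\big)=\mathbb E\Big[\mathbf 1_{\{R\cap D=\varnothing\}}\prod_{v\in D}e^{u_{R_D}(x_v)}\Big]=1 .\tag{5}$$
Writing $\xi_v=1-(1-\xi_v)$ and expanding, we get $\mathbb E\prod_{v\in A}\xi_v(R)=\sum_{D\subset A}(-1)^{|D|}=0$. ∎

From now on, $o$ is uniform on $[n]$ and independent of $G_n$, and $R$ is its component. Let $z_v\in\mathbb C$ and $a_v\in\mathcal H$ be deterministic. Conditioning on $o$, expanding, and applying Lemma 4 gives
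$$\mathbb E\prod_v\big(1+z_v\xi_v(R)\big)=1+\frac1n\sum_vz_v ,\tag{6}$$
$$\mathbb E\Big\|\sum_v\xi_v(R)\,a_v\Big\|^2=\sum_v\mathbb E[\xi_v(R)^2]\,\|a_v\|^2\le e^{2\kappa_*}\sum_v\|a_v\|^2 .\tag{7}$$

### 3.3. The noise is Gaussian

For a real or vector-valued function $F$ on $\mathcal S$, put
$$Z_n(F)=\frac1{\sqrt n}\sum_v\xi_v(C_1)F(x_v).$$

**Lemma 5.** *$Z_n(q\phi)\Rightarrow Z$ in $\mathcal H$.*

*Proof.* Let $f$ be bounded, continuous and real. Put
$$t_v(B)=\frac{f(x_v)\xi_v(B)}{\sqrt n},\qquad \Pi(B)=\prod_v\big(1+\mathrm i\,t_v(B)\big).$$
We have $1+\mathrm it=\exp\{\mathrm it+t^2/2+O(|t|^3)\}$ as $t\to0$, and $|t_v(B)|\le c/\sqrt n$. So, uniformly in $B$,
$$\Pi(B)=\exp\Big\{\mathrm i\sum_vt_v(B)+\frac12\sum_vt_v(B)^2+O(n^{-1/2})\Big\}.\tag{8}$$
In particular $|\Pi(B)|\le c$, so bounded convergence applies to each expectation involving $\Pi$.

By (4),
$$|\Pi(B)-1|\le \exp\Big\{\sum_v|t_v(B)|\Big\}-1\le e^{c|B|/\sqrt n}-1 .$$
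If $o\notin C_1$, then $|R|\le|C_2|=o_{\mathrm p}(\sqrt n)$. Hence $\mathbb E[(\Pi(R)-1)\mathbf 1_{\{o\notin C_1\}}]\to0$. Also $\mathbb E[\Pi(R)-1]\to0$ by (6). Subtracting gives
$$\mathbb E\Big[\frac{|C_1|}n\big(\Pi(C_1)-1\big)\Big]=\mathbb E\big[(\Pi(R)-1)\mathbf 1_{\{o\in C_1\}}\big]\to0 .$$
Since $|C_1|/n\to\mu(\rho)>0$, we conclude that $\mathbb E\,\Pi(C_1)\to1$.

Next, $e^{u_{C_1}}-1\to e^u-1=\rho/q$ uniformly, by (3). So (1) gives
$$\sum_vt_v(C_1)^2=\lambda_n(f^2)+\nu_n\big(f^2(e^{u_{C_1}}-1)^2\big)\ \to\ \mu\big(f^2(\rho+\rho^2/q)\big)=\mu(f^2\rho/q).$$
Inserting this in (8) and using $\mathbb E\,\Pi(C_1)\to1$, we obtain
$$\mathbb E\,e^{\mathrm iZ_n(f)}\to\exp\big\{-\tfrac12\mu(f^2\rho/q)\big\}.\tag{9}$$

Now let $\phi_r$ be the approximations of $\phi$ from Lemma 3. Apply (9) to $f=q\langle h,\phi_r\rangle$ for $h\in\mathcal H$. Since $\phi_r$ takes values in a finite-dimensional subspace, $Z_n(q\phi_r)\Rightarrow Z^{(r)}$, a centered Gaussian vector with covariance $\mu(\rho q\,\phi_r\otimes\phi_r)$.

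Realize $(Z,Z^{(r)})$ as a centered Gaussian vector in $\mathcal H\oplus\mathcal H$ with covariance $\mu\big(\rho q\,(\phi,\phi_r)\otimes(\phi,\phi_r)\big)$. Then
$$\mathbb E\|Z-Z^{(r)}\|^2=\mu(\rho q\,\|\phi-\phi_r\|^2)\to0\qquad(r\to\infty).$$
Restricting the left side of (7) to the event $\{o\in C_1\}$ gives
$$\mathbb E\Big[\frac{|C_1|}n\,\big\|Z_n(q\phi)-Z_n(q\phi_r)\big\|^2\Big]\le e^{2\kappa_*}\mu_n(\|\phi-\phi_r\|^2).$$
With probability tending to one, $|C_1|/n\ge\mu(\rho)/2$. Hence Markov's inequality and (2) yield, for every $t>0$,
$$\lim_{r\to\infty}\limsup_{n\to\infty}\mathbb P\big(\|Z_n(q\phi)-Z_n(q\phi_r)\|>t\big)=0 .$$
Together with $Z_n(q\phi_r)\Rightarrow Z^{(r)}\Rightarrow Z$, this proves the lemma by the standard approximation theorem [4, Theorem 3.2]. ∎

### 3.4. Invertibility

**Lemma 6.** *$J$ is boundedly invertible.*

*Proof.* The fixed point equation shows that $\kappa=0$ almost everywhere on $\{\rho=0\}\times\{\rho>0\}$. Irreducibility and $\mu(\rho)>0$ then give $\rho>0$ almost everywhere. Hence $u>0$ and $\rho=q(e^u-1)>qu$ almost everywhere.

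The operator $I-J=\mu(q\,\phi\otimes k)$ is Hilbert–Schmidt, since $\mu(\|\phi\|\,\|k\|)<\infty$. By the Fredholm alternative, it suffices to show that $J$ is injective.

Suppose $J\eta=0$, and let $g=\langle k,\eta\rangle$, a bounded function on $\mathcal S$. Then $\eta=\mu(qg\phi)$. Pairing with $k(x)$ gives $g=T(qg)$. Since $\kappa$ is nonnegative and symmetric,
$$\mu(\rho|g|)\le\mu\big(\rho\,T(q|g|)\big)=\mu\big(q|g|\,T\rho\big)=\mu(qu|g|).$$
As $\rho>qu$ almost everywhere, $g=0$ almost everywhere. Thus $\eta=\mu(qg\phi)=0$. ∎

### 3.5. The linear equation

Let $\theta_n=\int_0^1e^{t\varepsilon_n}\,dt$. Then $\|\theta_n-1\|_\infty\to0$, and $qe^{u_{C_1}}=e^{\varepsilon_n}=1+\theta_n\varepsilon_n$. Multiplying the definition of $\xi_v(C_1)$ by $q(x_v)$ and rearranging, we get
$$\mathbf 1_{\{v\in C_1\}}-\rho(x_v)=q(x_v)\,\xi_v(C_1)+\mathbf 1_{\{v\notin C_1\}}\,\theta_n(x_v)\,\varepsilon_n(x_v).$$
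Multiply by $\phi(x_v)/\sqrt n$ and sum over $v$:
$$Y_n-\gamma_n=Z_n(q\phi)+\nu_n\big(\theta_n\sqrt n\,\varepsilon_n\,\phi\big).$$
By (3), $\sqrt n\,\varepsilon_n=\langle k,Y_n\rangle+\langle\ell_n,m_n\rangle$. So we have the exact equation
$$J_nY_n=\gamma_n+b_n+Z_n(q\phi),\tag{10}$$
where
$$J_n=I-\nu_n(\theta_n\,\phi\otimes k),\qquad b_n=\nu_n(\theta_n\,\phi\otimes\ell_n)\,m_n .$$

Since $\nu_n(\|\phi\|)\le\mu_n(\|\phi\|)\le c$, replacing $\theta_n$ by $1$ and $\ell_n$ by $\ell$ changes these two integrals by $o_{\mathrm p}(1)$ in Hilbert–Schmidt norm. Apply Lemma 3 to $\phi\otimes k$ and $\phi\otimes\ell$, which are continuous maps into the Hilbert space of Hilbert–Schmidt operators. It gives $J_n\to J$ in operator norm, and $b_n\to b$.

By Lemma 6 and the continuity of inversion, $J_n$ is invertible with probability tending to one, and $J_n^{-1}\to J^{-1}$ in operator norm. If $\gamma_n\to\gamma$, then (10), Lemma 5 and Slutsky's theorem give
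$$Y_n\Rightarrow J^{-1}(\gamma+b+Z).$$
This proves Theorem 2, and with it Theorem 1. ∎

## 4. Random types

The three corollaries in [8] follow by conditioning.

**Independent types** [8, Corollaries 2.2 and 2.6]. Let $x_1,x_2,\dots$ be independent with law $\mu$, and let $\kappa_n=\kappa$. Assume $\mu(\|\phi\|^2)<\infty$ and (H2) with $\ell_n=\ell=0$. By Section 2, these assumptions hold in both settings with $\phi(x)=\delta_x$. Then
$$Y_n\Rightarrow\mathcal N\Big(0,\ J^{-1}\big\{\mu(\rho\,\phi\otimes\phi)-m\otimes m\big\}(J^{-1})^*\Big).$$

*Proof.* By the strong law, (H1) holds almost surely. Section 3 used the convergence of $\gamma_n$ only in its final step. So, conditionally on almost every type sequence, we have $J_n\to J$, $b_n=0$ and $Z_n(q\phi)\Rightarrow Z$.

The vector $\gamma_n$ depends only on the types. By the central limit theorem for i.i.d. vectors in a Hilbert space, $\gamma_n\Rightarrow\gamma$, a centered Gaussian vector with covariance $\mu(\rho^2\phi\otimes\phi)-m\otimes m$. The conditional limit law of $Z_n(q\phi)$ does not depend on the types. Hence $(\gamma_n,Z_n(q\phi))\Rightarrow(\gamma,Z)$ with $\gamma$ and $Z$ independent. Now use (10) and $\rho^2+\rho q=\rho$. ∎

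**Finitely many types with random parameters** [8, Corollary 2.3]. Let $\mathcal S$ be finite, with all $\mu_i>0$. Let the types and the symmetric nonnegative kernels $\kappa_n$ be random, with no bound assumed on $\kappa_n$. If $(\sqrt n(\mu_n-\mu),\Lambda_n)\Rightarrow(\beta,\Lambda)$, then $\sqrt n(\lambda_n-\rho\mu)$ converges in law to the mixture of the Gaussian laws in Theorem 1 over the law of $(\beta,\Lambda)$.

*Proof.* By Skorokhod's representation theorem, we may assume that the parameters converge almost surely. The kernels are then uniformly bounded along almost every realization. Apply Theorem 1(a) conditionally, with $w_i=1$, and use bounded convergence. ∎

## References

1. M. Anastos, J. Erde, M. Kang and V. Pfenninger, *A short proof of a central limit theorem for the order of the giant component and $k$-core*, arXiv:2506.11651.
2. F. Ball, *A unified approach to the distribution of total size and total area under the trajectory of infectives in epidemic models*, Adv. Appl. Probab. 18 (1986), 289–310.
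3. S. Bhamidi, A. Budhiraja and A. Sakanaveeti, *Functional central limit theorems for microscopic and macroscopic functionals of inhomogeneous random graphs*, arXiv:2412.13672.
4. P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.
5. B. Bollobás, S. Janson and O. Riordan, *The phase transition in inhomogeneous random graphs*, Random Structures Algorithms 31 (2007), 3–122.
6. B. Bollobás and O. Riordan, *Asymptotic normality of the size of the giant component via a random walk*, J. Combin. Theory Ser. B 102 (2012), 53–61.
7. D. Clancy, Jr., *A central limit theorem for the giant in a stochastic block model*, arXiv:2501.01351.
8. H. Ma and W. Sun, *Infinite dimensional Gaussian limits for the giant component of inhomogeneous random graphs*, arXiv:2611.11193.
9. D. L. McLeish, *Dependent central limit theorems and invariance principles*, Ann. Probab. 2 (1974), 620–628.
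10. P. Neal, *Multitype randomized Reed–Frost epidemics and epidemics upon random graphs*, Ann. Appl. Probab. 16 (2006), 1166–1189.
11. P. Picard and C. Lefèvre, *A unified analysis of the final size and severity distribution in collective Reed–Frost epidemic processes*, Adv. Appl. Probab. 22 (1990), 269–294.
12. B. Ráth, *A moment-generating formula for Erdős–Rényi component sizes*, Electron. Commun. Probab. 23 (2018); arXiv:1707.05169.
13. R. Salem and A. Zygmund, *On lacunary trigonometric series*, Proc. Natl. Acad. Sci. USA 33 (1947), 333–338.
14. V. E. Stepanov, *Phase transitions in random graphs*, Teor. Veroyatnost. i Primenen. 15 (1970), 200–216.
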